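\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\oX}{\overline{X}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Mass of harmonic currents near general singularities of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

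\begin{abstract}
We consider positive $\ddc$-closed currents directed by a holomorphic foliation by curves, without mass on the separatrices of a singular point. Dinh and Wu showed that at a hyperbolic singularity their density can tend to zero arbitrarily slowly. We obtain their lower bound at every singularity in dimension two, and at every singularity with a separatrix in higher dimension. We also decide when the Lelong number must vanish, for all singularities in dimension two and all non-degenerate ones in any dimension. At a hyperbolic singularity in dimension two, we find all possible rates of decay.
\end{abstract}

\maketitle

\noindent {\bf Classification AMS 2020}: 37F75, 32U40, 32S65.

\section{Introduction}

The ergodic theory of singular holomorphic foliations is built on directed positive $\ddc$-closed currents, see \cite{DS,FS1,FS2,Ng2}. Many of its arguments depend on how much mass such a current can put near a singular point.

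Let $\F$ be the foliation defined by a holomorphic vector field $X$ near $0\in\C^n$, $n\geq2$. We assume that the zero set $Z$ of $X$ contains $0$ and has codimension at least $2$. A \emph{harmonic current} is a positive $\ddc$-closed current $T$ of bi-dimension $(1,1)$ on a neighborhood of $0$, directed by $\F$ and without mass on $Z$. Let $\B$ be the unit ball. By Skoda \cite{Sk}, the density
$$\nu(T,\delta):=\delta^{-2}\|T\|_{\delta\B}$$
decreases to the Lelong number $\nu(T,0)$ as $\delta$ decreases to $0$. A \emph{separatrix} is a germ at $0$ of an irreducible analytic curve, tangent to $X$ and not contained in $Z$. We are interested in the following property of the singular point.

\medskip
\noindent{\bf (V)} \emph{If a harmonic current $T$ has no mass on any separatrix, then $\nu(T,0)=0$.}
\medskip

Nguy\^en \cite{Ng1} proved (V) when $n=2$ and $0$ is hyperbolic, that is, the eigenvalues of $DX(0)$ have a non-real ratio. In \cite{Ng3} he obtained the vanishing for diagonal linear vector fields in $\C^n$ with non-zero eigenvalues and at least one non-real ratio, when $T$ has no mass on the coordinate hyperplanes. Chen \cite{Ch} studied linear vector fields in $\C^2$ with a real ratio $\lambda$. He showed that the Lelong number is positive for $\lambda>0$ and vanishes for rational $\lambda<0$. For irrational $\lambda<0$ he needed a periodicity assumption on $T$ and left the general case open.

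In the other direction, Dinh and Wu \cite{DW} proved that at a hyperbolic singularity $\nu(T,\delta)$ can tend to $0$ as slowly as one wishes. They work with $n=2$ and indicate that higher dimension is similar. All these results rest on explicit formulas for the leaves of a linear vector field. Our first theorem removes hyperbolicity, linearizability and non-degeneracy from the theorem of Dinh and Wu.

\begin{theorem}\label{main}
Assume that $\F$ has a separatrix at $0$. This always holds if $n=2$, and also if $DX(0)$ is invertible. Then there is $r_0>0$ with the following property. For each continuous function $\varepsilon:[0,1]\to[0,\infty)$ vanishing at $0$, some harmonic current $T$ on $r_0\B$ has no mass on sets of Lebesgue measure zero and satisfies
$$\|T\|_{\delta\B}\geq\varepsilon(\delta)\delta^2\quad\text{for}\quad 0<\delta\leq r_0.$$
\end{theorem}

For $n=2$, the separatrix is given by the Camacho--Sad theorem \cite{CS}. Theorem \ref{main} leaves two possibilities. Either (V) fails and the bound $O(\delta^2)$ is attained, or (V) holds and the bound $o(\delta^2)$ admits no improvement. The second theorem tells which one occurs.

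When $n=2$, its answer is read on a reduction of singularities, recalled in Section \ref{reduction}. The foliation is \emph{non-dicritical} if the exceptional divisor is invariant. A \emph{node} is a singular point whose eigenvalues have a positive irrational ratio. A saddle-node is \emph{tangent} if its weak separatrix lies in the exceptional divisor. Foliations without tangent saddle-nodes are those of second type in the sense of Mattei and Salem \cite{MS}.

\begin{theorem}\label{vanishing}
{\rm (a)} Let $n=2$. Then {\rm (V)} holds if and only if $\F$ is non-dicritical and its reduction has neither nodes nor tangent saddle-nodes.

{\rm (b)} Let $n\geq2$ and let $DX(0)$ be invertible, with eigenvalues $\lambda_1,\dots,\lambda_n$ listed with multiplicity. Then {\rm (V)} holds if and only if $\lambda_i/\lambda_j\notin(0,\infty)$ for all $i\neq j$.
\end{theorem}

In particular, (V) holds in dimension two for every negative ratio, whether or not $X$ is linearizable. This answers Chen's question. It also holds at every saddle-node. Part (b) complements \cite{Ng3}, where $X$ is linear and the hypothesis on $T$ is stronger, but some ratios may be positive.

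In the setting of \cite{DW}, we can replace the lower bound by a complete list of the rates that occur.

\begin{theorem}\label{rates}
Let $n=2$ and let $0$ be hyperbolic, with eigenvalue ratio $\eta$. Put $\gamma:=\pi/(\pi-|\arg\eta|)>1$, where $|\arg\eta|<\pi$. Call $\omega:[1,\infty)\to(0,\infty)$ \emph{admissible} if $\omega(R)$ is non-increasing and tends to $0$, while $R^{\gamma-1}\omega(R)$ is non-decreasing.

{\rm (a)} Let $T$ be a harmonic current without mass on the separatrices, whose support contains $0$. Then there is an admissible $\omega$ such that
\begin{equation}\label{profile}
\|T\|_{\delta\B}\simeq\delta^2\,\omega(|\log\delta|)\quad\text{as}\quad\delta\to0.
\end{equation}

{\rm (b)} Every admissible $\omega$ satisfies \eqref{profile} for some such current $T$.
\end{theorem}

For instance, the rate $\delta^2|\log\delta|^{-\alpha}$ occurs exactly for $0<\alpha\leq\gamma-1$. The kernel estimate behind part (a) is essentially due to Nguy\^en \cite{Ng1,Ng2}, after work of Forn\ae ss and Sibony \cite{FS2}. The new point is that there is no other constraint on the rate.

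Section \ref{construction} builds harmonic currents from the Green currents of the leaves, a tool used in the global theory by Forn\ae ss and Sibony \cite{FS1}, and proves Theorem \ref{main}. Section \ref{reduction} contains the estimates needed after blowing up. They come from testing $T$ on concave functions of $-\log|x|$ and $-\log\|y\|$, in the spirit of Demailly's generalized Lelong numbers \cite{De}. Theorems \ref{vanishing} and \ref{rates} are proved in Sections \ref{proof2} and \ref{proof3}.

We write $A\lesssim B$ if $A\leq CB$ for a constant $C>0$, and $A\simeq B$ if also $B\lesssim A$. The unit disc is $\D$ and the \emph{right} half-plane is $\H$. We use $\ddc=\frac i\pi\partial\overline\partial$ and $\|T\|_A:=\frac12\int_AT\wedge\ddc\|z\|^2$.

\section{Construction of harmonic currents and proof of Theorem \ref{main}}\label{construction}

A positive current $T$ without mass on $Z$ is directed by $\F$ when there is a positive Radon measure $m$ outside $Z$ such that
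$$T\wedge\tfrac i\pi\alpha\wedge\overline\beta=\alpha(X)\overline{\beta(X)}\,m$$
for all $(1,0)$-forms $\alpha,\beta$. Then $\|T\|_A=\frac12\int_A\|X\|^2dm$, and $T\wedge df\wedge\dc f=|Xf|^2m$ for real $f$. The equation $\ddc T=0$ reads
\begin{equation}\label{harm}
\int X\oX f\,dm=0\quad\text{for all test functions }f.
\end{equation}

After a dilation, $X$ is holomorphic near $\overline\B$. For a holomorphic map $\phi:\D\to\B$, put $N_\phi:=\phi_*\big(\log\frac1{|\zeta|}\,[\D]\big)$. For $f$ smooth near $\overline\B$, Jensen's formula gives
\begin{equation}\label{jensen}
\langle N_\phi,\ddc f\rangle=\frac1{2\pi}\int_0^{2\pi}f(\phi(e^{i\theta}))\,d\theta-f(\phi(0)),
\end{equation}
where $\phi(e^{i\theta})$ is the radial limit. Indeed, the case $f=\|z\|^2$ follows by monotone convergence and shows that $N_\phi$ has mass at most $1/2$. The general case follows by dominated convergence.

For $p\in\B\setminus Z$, let $L_p$ be the leaf of $\F|_{\B\setminus Z}$ through $p$. It carries non-constant bounded holomorphic functions, so it has a universal covering $\phi_p:\D\to L_p$ with $\phi_p(0)=p$. The \emph{Green current} $G_p:=N_{\phi_p}$ is the current of integration on $L_p$ weighted by the Green function of $L_p$ with pole $p$. It is directed by $\F$.

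\begin{lemma}\label{green}
{\rm (i)} We have $\ddc G_p=-\delta_p$ in $\B$, where $\delta_p$ is the Dirac mass.

{\rm (ii)} If $\phi:\D\to L_p$ is holomorphic and $\phi(0)=p$, then $N_\phi\leq G_p$.

{\rm (iii)} For each open set $W\subset\B$, the function $p\mapsto\|G_p\|_W$ is lower semicontinuous.
\end{lemma}

\begin{proof}
(i) By \eqref{jensen}, it suffices to show that almost all radial limits of $\phi_p$ lie in $\partial\B$. Some component of $X\circ\phi_p$ is a non-zero bounded holomorphic function, so almost no radial limit lies in $Z$. Suppose that a radial limit $q$ lies in $\B\setminus Z$. The image of the end of that radius stays in a flow box around $q$, hence in one plaque, and this plaque contains $q$. So the image converges in the topology of $L_p$. Since $\phi_p$ is a covering, the radius converges in $\D$, which is absurd.

(ii) Write $\phi=\phi_p\circ h$ with $h:\D\to\D$ and $h(0)=0$. The assertion is Littlewood's inequality $\sum_{h(\zeta)=w}\log\frac1{|\zeta|}\leq\log\frac1{|w|}$.

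(iii) We have $\phi_p'=a\,X(\phi_p)$ for a holomorphic function $a$ on $\D$. Fix $r<1$. For $q$ close to $p$, the solution of $\psi_q'=a\,X(\psi_q)$, $\psi_q(0)=q$, exists near $r\overline\D$ and takes values in $L_q$. It tends to $\phi_p$ uniformly there as $q\to p$. By (ii),
$$\liminf_{q\to p}\|G_q\|_W\geq\liminf_{q\to p}\|N_{\psi_q(r\,\cdot)}\|_W\geq\|N_{\phi_p(r\,\cdot)}\|_W.$$
It remains to let $r\to1$.
\end{proof}

Part (iii) provides the measurability needed to average the $G_p$.

\begin{lemma}\label{average}
Let $U$ be a non-empty open subset of $\B\setminus(Z\cup r\overline\B)$. The Lebesgue average $T_U$ of the currents $G_p$, $p\in U$, is a harmonic current on $r\B$ of mass at most $1/2$. It has no mass on Lebesgue null sets.
\end{lemma}

\begin{proof}
Only the last assertion needs an argument. Let $A$ be a Borel null set. In each flow box, almost every plaque meets $A$ in a set of zero area. Countably many flow boxes cover $\B\setminus Z$, and the leaves are generated by countably many holonomy maps, which preserve null sets. So the leaves containing an exceptional plaque form a null set. Hence $\|G_p\|_A=0$ for almost every $p$.
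\end{proof}

Call a leaf $L$ \emph{fast} if there are a holomorphic map $\psi:\H\to L$ and constants $C,c>0$ with
$$\|\psi(w)\|\leq Ce^{-c\Re w}.$$
A leaf containing a punctured separatrix is fast: take $\psi(w)=\sigma(e^{-w})$, where $\sigma$ is a Puiseux parametrization.

\begin{lemma}\label{fast}
If $L$ is fast, then $\nu(G_p,0)>0$ for every $p\in L$.
\end{lemma}

\begin{proof}
By Harnack's inequality, the Green functions of $L$ with two different poles are comparable outside a compact subset of $L$. So we may take $p=\psi(1)$. Put $w(\zeta):=(1+\zeta)/(1-\zeta)$ and $\phi:=\psi\circ w$. Then $\phi=e^{-cw}\phi_1$, where $\phi_1$ is bounded and $\|\phi_1\|=\|\phi\|$ almost everywhere on $\partial\D$. Consider the finite number
$$\Lambda:=\frac1{2\pi}\int_0^{2\pi}\log\|\phi(e^{i\theta})\|\,d\theta-\log\|p\|.$$
We have $\ddc\log\|\phi\|=\ddc\log\|\phi_1\|$ and $\log\|\phi_1(0)\|=\log\|p\|+c$. Jensen's formula for $\log\|\phi_1\|$ and Fatou's lemma therefore give
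$$\int_{\B\setminus\{0\}}N_\phi\wedge\ddc\log\|z\|\leq\Lambda-c.$$

Now let $f_r:=\frac12\log(\|z\|^2+r^2)$. By \eqref{jensen}, $\langle N_\phi,\ddc f_r\rangle\to\Lambda$ as $r\to0$. Outside $0$ we have
$$\ddc f_r=\frac{r^2\,\ddc\|z\|^2}{2(\|z\|^2+r^2)^2}+\frac{\|z\|^4}{(\|z\|^2+r^2)^2}\,\ddc\log\|z\|.$$
Since $N_\phi\leq G_p$, it follows that
$$\liminf_{r\to0}\int_\B G_p\wedge\frac{r^2\,\ddc\|z\|^2}{2(\|z\|^2+r^2)^2}\geq c.$$
Integration by parts in $\|z\|^2$ shows that the left-hand side equals $\nu(G_p,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $p$ on a fast leaf. Put $c:=\nu(G_p,0)>0$, $r_0:=\|p\|/2$ and $r_k:=2^{-k}r_0$. By Skoda's theorem, $\nu(G_p,r_k)\geq c$. By Lemma \ref{green}(iii), the point $p$ has a neighborhood $U_k$ in $\B\setminus(Z\cup r_0\overline\B)$ on which $\nu(G_q,r_k)\geq c/2$. Applying Skoda's theorem to $T_{U_k}$, we get
$$\nu(T_{U_k},\delta)\geq c/2\quad\text{for}\quad r_k\leq\delta\leq r_0.$$
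The numbers $\varepsilon_k:=\max_{[0,r_k]}\varepsilon$ decrease to $0$. So
$$T:=\frac2c\sum_{k\geq1}(\varepsilon_{k-1}-\varepsilon_k)\,T_{U_k}$$
converges in mass to a harmonic current on $r_0\B$ with no mass on null sets. For $r_k\leq\delta\leq r_{k-1}$, we have
$\nu(T,\delta)\geq\sum_{j\geq k}(\varepsilon_{j-1}-\varepsilon_j)=\varepsilon_{k-1}\geq\varepsilon(\delta)$.
\end{proof}

\section{Reduction of singularities and some estimates}\label{reduction}

We first recall some classical facts, for which we refer to \cite{Ar,IY,MR}.

In any dimension, let $v$ be an eigenvector of $DX(0)$ with eigenvalue $\lambda\neq0$, and suppose that none of $2\lambda,3\lambda,\dots$ is an eigenvalue. Then there is a smooth separatrix tangent to $v$ (Briot--Bouquet). When $DX(0)$ is invertible, this applies to an eigenvalue of largest modulus.

Let $n=2$. By Seidenberg's theorem, there is a composition $\pi$ of point blow-ups such that every singular point of $\pi^*\F$ on the normal crossing divisor $E:=\pi^{-1}(0)$ is of one of the two types below. We always blow up at least once.

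A \emph{non-degenerate} point has two non-zero eigenvalues whose ratio is not a positive rational number. It has exactly two separatrices, which are smooth and transverse. If it is a node, it is linearizable.

A \emph{saddle-node} has Dulac coordinates in which the foliation is defined by
\begin{equation}\label{dulac}
x^{k+1}\partial_x+\big(y+x^kQ(x,y)\big)\partial_y,
\end{equation}
with $k\geq1$ and $Q$ holomorphic. The \emph{strong} separatrix is $\{x=0\}$. The only other formal separatrix is a formal graph over the $x$-axis, called \emph{weak}. If it converges, we can take it to be $\{y=0\}$, and then $y$ divides $Q$. In the variable $\zeta:=1/(kx^k)$, the leaves solve
\begin{equation}\label{ode}
\frac{dy}{d\zeta}=-y-\frac{Q}{k\zeta}.
\end{equation}
For each of the $k$ rays $\arg\zeta=(2j+1)\pi$, $j$ modulo $k$, and each $\theta_0<3\pi/2$, this equation has a holomorphic solution $y_j$ on the sector
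$$\{|\arg\zeta-(2j+1)\pi|<\theta_0,\ |\zeta|\text{ large}\}$$
which tends to $0$ at infinity. These are the sectorial weak separatrices, see \cite{HKM,MR}.

Put $u:=-\log\|z\|$. Part (ii) of the next lemma is known, see \cite{AB}; we include the short proof.

\begin{lemma}\label{blowup}
Let $T$ be a positive $\ddc$-closed current of bi-dimension $(1,1)$ near $0\in\C^n$.

{\rm (i)} As $R\to\infty$, we have $\int_{\{R<u<2R\}}T\wedge du\wedge\dc u=R\,\nu(T,0)+o(R)$.

{\rm (ii)} The lift of $T$ to the blow-up of $0$ has finite mass near the exceptional divisor. Its extension by zero is $\ddc$-closed.
\end{lemma}

\begin{proof}
By Skoda \cite{Sk}, the measure $T\wedge\ddc\log\|z\|$ has finite mass in a punctured neighborhood of $0$. Moreover,
$$e^{2u}\ddc\|z\|^2=4\,du\wedge\dc u+2\,\ddc\log\|z\|.$$
The integral of $T\wedge e^{2u}\ddc\|z\|^2$ over $\{R<u<2R\}$ is
$$2\int_{e^{-2R}}^{e^{-R}}\delta^{-2}\,d\big(\delta^2\nu(T,\delta)\big)=4R\,\nu(T,0)+o(R).$$
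This gives (i).

The form $\ddc\|z\|^2+\ddc\log\|z\|$ lifts to a K\"ahler form on the blow-up, so the lift of $T$ has finite mass. Let $f$ be a test function on the blow-up. Put $\chi_R:=\chi(u/R)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $\langle T,\ddc(\chi_Rf)\rangle=0$. By (i), the term containing $\ddc\chi_R$ is $O(1/R)$. By (i) and the Cauchy--Schwarz inequality, the cross terms are $O(R^{-1/2})$. Letting $R\to\infty$ gives (ii).
\end{proof}

We now use coordinates $(x,y)\in\C\times\C^{n-1}$ and put
$$s:=-\log|x|,\qquad t:=-\log\|y\|,\qquad U:=\{s>0,\ t>0\},\qquad U':=\{s>1,\ t>1\},$$
where $s$ and $t$ may be $+\infty$. The following lemma is our main estimate.

\begin{lemma}\label{concave}
Let $X=xb\,\partial_x+Y\cdot\partial_y$ be holomorphic near $\overline U$ and vanish only at the origin. Here $b$ is a holomorphic function and $Y$ is a holomorphic map to $\C^{n-1}$ with $Y(x,0)=0$. Let $m$ be the measure of a harmonic current near $\overline U$ without mass on $\{x=0\}\cup\{y=0\}$. Then
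\begin{equation}\label{cone}
\int_{U'}\frac{\|sY-tby\|^2}{(s+t)^3\|y\|^2}\,dm<\infty
\end{equation}
and
\begin{equation}\label{deep}
\lim_{N\to\infty}\ \sup_{R\geq1}\ \frac1R\int_{\{R<s<3R,\ t>NR\}}|b|^2\,dm=0.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $\chi\geq0$, equal to $1$ on $U'$ and supported in $\{s\geq1/2,\ t\geq1/2\}$. On the support $K$ of $d\chi$ we have $\min(s,t)\leq1$. In particular $0\notin K$, so $m(K)<\infty$.

Let $f$ be a smooth positive concave function on $(0,\infty)^2$, non-decreasing in each variable. We claim that
\begin{equation}\label{test}
\int_{U'}-X\oX\big(f(s,t)\big)\,dm\leq C\int_Kf(s,t)\,dm,
\end{equation}
with $C$ independent of $f$.

To see this, put $s_r:=-\frac12\log(|x|^2+r^2)$, $t_r:=-\frac12\log(\|y\|^2+r^2)$ and $f_r:=f(s_r,t_r)$. For small $r$, we have $s_r,t_r\geq1/4$ on the support of $\chi$. The function $f_r$ is smooth and plurisuperharmonic there, and $f_r\leq f(s,t)$. Since $\|Y\|\lesssim\|y\|$, the functions $Xs_r$ and $Xt_r$ are bounded uniformly in $r$. Concavity and positivity give $\partial_sf\leq f/s$ and $\partial_tf\leq f/t$. Hence $|Xf_r|\lesssim f_r$. Applying \eqref{harm} to $\chi f_r$, we obtain
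$$\int\chi\,(-X\oX f_r)\,dm=\int\big(f_r\,X\oX\chi+2\Re(Xf_r\,\oX\chi)\big)\,dm\leq C\int_Kf(s,t)\,dm.$$
The integrand on the left is non-negative, so \eqref{test} follows from Fatou's lemma.

Write $a:=\langle Y,y\rangle/\|y\|^2$, so that $ay$ is the orthogonal projection of $Y$ on $\C y$. Then
$$Xs=-\frac b2,\qquad X\oX s=0,\qquad Xt=-\frac a2,\qquad X\oX t=-\frac{\|Y-ay\|^2}{2\|y\|^2}.$$
Take first $f=st/(s+t)$, which is at most $1$ on $K$. On $U'$ we have $s+t\geq1$, and Pythagoras' theorem gives
$$-X\oX f=\frac{|tb-sa|^2}{2(s+t)^3}+\frac{s^2\|Y-ay\|^2}{2(s+t)^2\|y\|^2}\geq\frac{\|sY-tby\|^2}{2(s+t)^3\|y\|^2}.$$
So \eqref{test} implies \eqref{cone}.

Next, consider $F(v):=(1/v_1+1/v_2+1/v_3)^{-1}$ on $(0,\infty)^3$. Its Hessian in the direction $\xi$ is
$$-2F^3\sum_{i<j}\frac1{v_iv_j}\Big(\frac{\xi_i}{v_i}-\frac{\xi_j}{v_j}\Big)^2.$$
So $f:=F(s,R,t/N)$ is allowed in \eqref{test}. Keeping only the term $(i,j)=(1,2)$, we get $-X\oX f\geq f^3|b|^2/(2Rs^3)$. On $\{R<s<3R,\ t>NR\}$ we have $f\geq R/3$, hence $-X\oX f\gtrsim|b|^2/R$ with an absolute constant. Therefore the supremum in \eqref{deep} is at most a constant times
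$$\int_K\min(s,t/N)\,dm.$$
For $N\geq1$ the integrand is at most $1$, and it tends to $0$ outside $\{y=0\}$. We conclude by dominated convergence.
\end{proof}

The last lemma is Harnack's inequality along the complex flow $\Phi^w$ of $X$.

\begin{lemma}\label{harnack}
Let $m$ be the measure of a harmonic current, $W$ an open set disjoint from $Z$, and $\Omega\subset\C$ a convex domain containing $0$. Suppose that $\Phi^w$ is defined on $W$ for all $w\in\Omega$, with values in the domain of the current. Then for each Borel set $A\subset W$, the function $h(w):=m(\Phi^w(A))$ satisfies
$$h(w_0)\leq\frac{r+|w-w_0|}{r-|w-w_0|}\,h(w)$$
whenever the disc of center $w_0$ and radius $r$ lies in $\Omega$ and contains $w$.
\end{lemma}

\begin{proof}
Let $f\geq0$ be a test function on $W$ and put $f_w:=f\circ(\Phi^w)^{-1}$. Then $\partial_w\partial_{\overline w}f_w=X\oX f_w$. By \eqref{harm}, the function $w\mapsto\int f_w\,dm$ is non-negative and harmonic on $\Omega$. So Harnack's inequality holds between the measures $(\Phi^w)^*m$ on $W$.
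\end{proof}

\section{Proof of Theorem \ref{vanishing}}\label{proof2}

We begin with the necessity of the conditions.

\begin{proposition}\label{fails}
If the condition in {\rm (a)} or in {\rm (b)} is not satisfied, then some harmonic current has a positive Lelong number at $0$ and no mass on any analytic curve.
\end{proposition}

\begin{proof}
Suppose that the fast leaves cover a small ball $W$ with $0\notin\overline W$. By Lemma \ref{fast} and Skoda's theorem, $\nu(T_W,\delta)$ is at least the average of the positive numbers $\nu(G_p,0)$, $p\in W$. By Lemma \ref{average}, the current $T_W$ then has the required properties. So we look for an open set covered by fast leaves.

Consider case (a). Near a generic point of a non-invariant component of $E$, there are coordinates in which $E=\{x=0\}$ and the leaves are $\{y=y_0\}$. We take $\psi(w)=\pi(x_0e^{-w},y_0)$. At a node with ratio $\lambda>0$, we use linearizing coordinates and take $\psi(w)=\pi(x_0e^{-w},y_0e^{-\lambda w})$. In both cases $(x_0,y_0)$ ranges over an open set.

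At a tangent saddle-node, use \eqref{dulac} with $\{y=0\}\subset E$. Then $\|\pi\|\lesssim|y|$. By \eqref{ode}, there are $C,\rho_0,r>0$ such that along the leaves
$$\Big|\frac{d\log y}{d\zeta}+1\Big|\leq\frac C{|\zeta|}\quad\text{for}\quad|\zeta|>\rho_0,\ 0<|y|<r.$$
Take $\zeta_0$ with $\Re\zeta_0>\rho_0+2$ and $|\Im\zeta_0|<1$. For $w\in\overline\H$ put
$$\zeta(w):=\zeta_0+w+2C\log(1+w).$$
Then $\Re\zeta(w)>\rho_0$, $|\zeta(w)|\geq(1+|w|)/2$ and $|\zeta'(w)|\leq1+4C/(1+|w|)$. We continue the solution with initial value $y_0\neq0$ along the segment $[0,w]$. As long as $|y|<r$,
$$\log\Big|\frac y{y_0}\Big|\leq-\Re w-2C\log|1+w|+2C\log(1+|w|)+8C^2\leq-\Re w+C',$$
where $C'$ depends only on $C$. So for small $y_0$ the solution exists on all of $\overline\H$, and its leaf is fast. The initial points $(\zeta_0,y_0)$ fill an open set.

Consider case (b). Multiplying $X$ by a constant, we may assume that at least two eigenvalues are positive. The eigenvalues with positive real part correspond to an invariant complex submanifold, the unstable manifold. On it, the Poincar\'e--Dulac theorem makes $X$ polynomial with only resonant monomials. A sum of positive eigenvalues is positive, so the coordinate subspace $V$ of the positive eigenvalues is invariant. It has dimension at least $2$.

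On $V$, the coordinates of $\Phi^{-w}(z)$ have the form $e^{-\lambda_jw}P_j(w,z)$, where $\lambda_j>0$ and $P_j$ is a polynomial vanishing for $z=0$. For $M$ large and $z$ small, the map $\psi(w):=\Phi^{-w-M\log(1+w)}(z)$ thus satisfies $\|\psi(w)\|\lesssim\|z\|e^{-c\Re w}$ on $\H$ for some $c>0$. So all leaves of $\F|_V$ near $0$ are fast. We apply the first paragraph in $V$ and regard the resulting current as a current in $\C^n$.
\end{proof}

For the converse, assume that the condition in (a) or (b) holds. Let $T$ be a harmonic current without mass on any separatrix. Let $\pi$ be the reduction in case (a) and the blow-up of $0$ in case (b). In both cases $E=\pi^{-1}(0)$ is invariant. By repeated use of Lemma \ref{blowup}(ii), $T$ lifts to a positive $\ddc$-closed current without mass on $E$.

Near a point $q\in E$, we now write $X$ for a local generator of $\pi^*\F$, $m$ for the measure of the lifted current, and $u$ for $u\circ\pi$. By Lemma \ref{blowup}(i) and the compactness of $E$, we will have $\nu(T,0)=0$ once we find, for each $q$, a neighborhood $U_q$ such that
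\begin{equation}\label{goal}
\int_{U_q\cap\{R<u<2R\}}|Xu|^2\,dm=o(R).
\end{equation}

Take coordinates centered at $q$ in which $E=\{x=0\}$, or $E=\{xy=0\}$ if $q$ is a corner. Corners occur only in case (a). The components of $\pi$ generate a principal ideal, so
$$u=\alpha s+\beta t+\text{a smooth function}.$$
Here $\alpha>0$, while $\beta>0$ at a corner and $\beta=0$ otherwise. Since $E$ is invariant, $Xu$ is bounded and $Xx=xb$ with $b$ holomorphic. If $q$ is a regular point of $\pi^*\F$, then $m$ is finite near $q$ and \eqref{goal} is clear.

If $q$ is not a corner, then $Xu=-\alpha b/2+O(\|X\|)$, and $\|X\|^2m$ is finite near $q$. So \eqref{goal} follows from
\begin{equation}\label{goal2}
\int_{U_q\cap\{R<s<3R\}}|b|^2\,dm=o(R).
\end{equation}
For the same reason, Lemma \ref{blowup}(i) shows that the integral in \eqref{goal2} is at least known to be $O(R)$.

\begin{proposition}\label{convergent}
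Estimate \eqref{goal} holds at every singular point $q$, except possibly at a saddle-node whose weak separatrix diverges.
\end{proposition}

\begin{proof}
There is a smooth invariant curve through $q$ transverse to $\{x=0\}$. In case (a) it is the second separatrix. In case (b) the eigenvalues are distinct, so $q$ is the eigendirection of some $\lambda_i$, and we take the lift of the Briot--Bouquet separatrix. We choose coordinates in which this curve is $\{y=0\}$. It either lies in $E$ or projects to a separatrix of $\F$, so it carries no mass near $q$. After a dilation, Lemma \ref{concave} applies, and we take $U_q=U'$.

Suppose that $q$ is not a saddle-node. Then $b(0)\neq0$, and the matrix $D_yY(0)/b(0)$ has no eigenvalue in $[0,\infty)$. In case (a) this holds because $q$ is not a node. In case (b) its eigenvalues are $\lambda_j/\lambda_i-1$ with $j\neq i$. If the neighborhood is small enough, it follows that
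$$\|sY-tby\|\gtrsim(s+t)\|y\|.$$
By \eqref{cone}, $(s+t)^{-1}$ is $m$-integrable on $U'$. If $q$ is a corner, then $u\simeq s+t$ near $E$, and \eqref{goal} follows. If it is not, we obtain for each fixed $N$
\begin{equation}\label{shallow}
m\big(U'\cap\{R<s<3R,\ t\leq NR\}\big)=o(R).
\end{equation}

Suppose that $q$ is a saddle-node. It is not tangent, so it is not a corner and $E$ is its strong separatrix. By \eqref{dulac}, $b=O(x^k)$ and $Y=y(1+O(x^k))$. If $t\leq Ns$ and $s$ is large, then $|sY-tby|\geq s|y|/2$. So \eqref{cone} gives \eqref{shallow} again.

Finally, \eqref{shallow} and \eqref{deep} imply \eqref{goal2}, by letting first $R$ and then $N$ tend to infinity.
\end{proof}

\begin{proposition}\label{divergent}
Estimate \eqref{goal2} holds at a saddle-node whose weak separatrix diverges.
\end{proposition}

\begin{proof}
Here $E=\{x=0\}$. Let $X$ be the negative of \eqref{dulac}, so that $X\zeta=1$ and $|b|^2=|x|^{2k}\simeq|\zeta|^{-2}$. After a dilation in $y$, everything is defined for $|y|\leq1$ and $x$ small. For each $c>0$, the measure $m$ is finite on $\{c\leq|y|\leq1,\ x\text{ small}\}$, because $X$ does not vanish there. We first estimate the mass in one angular sector, and then pass to all directions.

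\smallskip\noindent\emph{Step 1. Two distinct sectorial solutions.}
Take $\theta_0=5\pi/4$. If all consecutive solutions $y_{j-1},y_j$ agreed on their overlaps, they would define a holomorphic function on a punctured $x$-disc tending to $0$. Its graph would be a convergent weak separatrix. So, after multiplying $x$ by a $k$-th root of unity, we may assume that $y_+:=y_0$ and $y_-:=y_{-1}$ differ on $\{|\arg\zeta|<\pi/4\}$.

The function $y_\pm$ is defined on the half-plane $\{\Re\zeta\pm\Im\zeta>\rho_0\}$ for large $\rho_0$. Here $x=(k\zeta)^{-1/k}$ is the principal branch. By \eqref{ode}, the difference $\Delta$ of any two solutions in $\{|y|\leq1\}$ satisfies
\begin{equation}\label{diff}
\frac{d\Delta}{d\zeta}=-\big(1+O(1/|\zeta|)\big)\Delta.
\end{equation}
Hence $|y_+-y_-|\geq e^{-2|\zeta|}$ for large $\zeta$ in the intersection of the two half-planes.

Put $t_\pm:=-\log|y-y_\pm(\zeta)|$ and, for large $\rho$,
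$$A_\rho:=\{|\zeta-\rho|<\rho/10,\ |y|<1/4\}.$$
On $A_\rho$ we have $t_\pm>1$ and $\min(t_+,t_-)<3\rho$.

\smallskip\noindent\emph{Step 2. We show that $m(A_\rho)=o(\rho^2)$.}
By symmetry, it suffices to treat the sets
$$A^j:=A_\rho\cap\{j\leq t_+<j+1\},\qquad1\leq j\leq3\rho.$$
Let $\Gamma$ be the ray $e^{3\pi i/4}[0,\infty)$. Consider the times $w$ with $\dist(w,\Gamma)<\rho/10$ and $\Re w>-3\rho$. They form a convex set on which $|w|<6\rho$. For $p\in A_\rho$ and such $w$, the point $\zeta(p)+w$ lies in $\{\Re\zeta+\Im\zeta>\rho/2\}$. By \eqref{diff}, there is a constant $C_1>0$ such that
\begin{equation}\label{drift}
|t_+(\Phi^wp)-t_+(p)-\Re w|\leq C_1
\end{equation}
as long as the orbit of $p$ along $[0,w]$ stays in $\{t_+\geq1\}$. Put $c_0:=e^{-2C_1-5}$ and
$$\Sigma_\rho:=\{c_0\leq|y|\leq1,\ \rho/3\leq|\zeta|<\infty\}.$$
Then $m(\Sigma_\rho)\to0$ as $\rho\to\infty$.

Let $d:=j-C_1-2$. If $d<1$, then $A^j\subset\Sigma_\rho$, since $y_+$ tends to $0$. Assume that $d\geq1$ and put
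$$\Omega:=\{w:\ \dist(w,\Gamma)<\rho/10,\ \Re w>-d\}.$$
By \eqref{drift} and continuity, $\Phi^w$ is defined on the open set $A_\rho\cap\{t_+>j-1/2\}$ for all $w\in\Omega$. So Lemma \ref{harnack} applies to $h(w):=m(\Phi^w(A^j))$. We claim that
$$h(0)\lesssim\rho\,h(w_j)\quad\text{for some }w_j\in\Omega\text{ with }\Re w_j=1-d.$$
If $d\leq\rho/20$, use the disc of center $0$ and radius $d$, and take $w_j=1-d$. Otherwise, let $w'$ be the point of $\Gamma$ with $\Re w'=\rho/20-d$. The discs of radius $\rho/20$ centered on $[0,w']$ lie in $\Omega$, and $|w'|\lesssim\rho$. A chain of boundedly many such discs gives $h(0)\lesssim h(w')$. The disc centered at $w'$ then gives the claim with $w_j=w'-\rho/20+1$.

By \eqref{drift}, we have $t_+\leq2C_1+4$ on $\Phi^{w_j}(A^j)$, so this set lies in $\Sigma_\rho$. Hence $m(A^j)\lesssim\rho\,m(\Sigma_\rho)$, uniformly in $j$. Summing over $j$ completes the step.

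\smallskip\noindent\emph{Step 3. All directions.}
Write $\theta:=\arg x$ and $I:=\{|\theta|<1/(20k)\}$. By Step 2, $\int_{A_\rho}|x|^{2k}dm\to0$. The region $\{\theta\in I,\ R/2<s<4R,\ |y|<1/4\}$ is covered by $O(R)$ sets $A_\rho$, where $\rho$ is a power of $1.01$ and $\log\rho\simeq R$. So the integral of $|x|^{2k}$ over this region is $o(R)$.

Choose a smooth function $g$ on the circle with $g''\geq1$ outside $I$. Choose smooth cut-off functions $\chi_1,\chi_2$ with values in $[0,1]$. The first equals $1$ on $[1,3]$ and is supported in $(1/2,4)$. The second equals $1$ on $\{|y|\leq1/8\}$ and is supported in $\{|y|<1/4\}$. We apply \eqref{harm} to $\chi_1(s/R)g(\theta)\chi_2(y)$. The terms containing derivatives of $\chi_2$ are $O(1)$, since $m$ is finite on their support and $Xs$, $X\theta$ are bounded. Thus
$$\int\chi_2\,\Big(\chi_1(s/R)\,g''+R^{-2}\chi_1''(s/R)\,g\Big)|x|^{2k}\,dm=O(1).$$
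The second term contributes $O(1/R)$, by the bound noted after \eqref{goal2}. It follows that
$$\int\chi_2\,\chi_1(s/R)\,|x|^{2k}\,dm\lesssim\int_{\{\theta\in I\}}\chi_2\,\chi_1(s/R)\,|x|^{2k}\,dm+O(1)=o(R).$$
This is \eqref{goal2} on a neighborhood of $q$ contained in $\{|y|<1/8\}$.
\end{proof}

Propositions \ref{convergent} and \ref{divergent} give \eqref{goal} at all singular points on $E$, so $\nu(T,0)=0$. Together with Proposition \ref{fails}, this proves Theorem \ref{vanishing}.

\section{Proof of Theorem \ref{rates}}\label{proof3}

An admissible function satisfies $\omega(R+C)\simeq\omega(R)$ for each constant $C>0$. So \eqref{profile} does not depend on the coordinates, and we may replace balls by bidiscs. By Poincar\'e's theorem, we may assume that $X=\eta x\,\partial_x+y\,\partial_y$.

Define $P:(\C^*)^2\to\C$ by $\Re(\eta P)=s$ and $\Re P=t$. This map is proper and satisfies $P\circ\Phi^w=P-w$. Hence
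$$X\oX(f\circ P)=\tfrac14(\Delta f)\circ P,$$
where $\Delta$ now denotes the Laplacian. The image of $(\D^*)^2$ is a sector of opening $\pi/\gamma$. Multiplying $P$ by a constant of modulus one, we take it to be $\S:=\{0<\arg\zeta<\pi/\gamma\}$. On $\S$, the functions $s$ and $t$ are constant multiples of the distances to the two edges.

Let $m$ be a positive measure on $(\D^*)^2$ such that $P_*m$ has a continuous density $H$ on $\S$. Put
$$\ell_H(\sigma):=\int_{\{\min(s,t)=\sigma\}}H\,|d\zeta|.$$
Since $\|X\|^2\simeq e^{-2\min(s,t)}$, the corresponding current satisfies
\begin{equation}\label{mass}
\|T\|_{e^{-R}\D^2}\simeq\int_R^\infty e^{-2\sigma}\ell_H(\sigma)\,d\sigma\quad\text{for}\quad R\geq0.
\end{equation}
For $\tau\in\R$, consider the Poisson kernel $K_\tau(\zeta):=\Im\zeta^\gamma/|\tau-\zeta^\gamma|^2$ of $\S$. The next estimate is a form of those in \cite{Ng1,Ng2}.

\begin{lemma}\label{kernel}
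We have $\ell_{K_\tau}(\sigma)\simeq(\sigma+|\tau|^{1/\gamma})^{1-\gamma}$, uniformly in $\sigma>0$ and $\tau\in\R$.
\end{lemma}

\begin{proof}
By homogeneity we may take $\sigma=1$. Let $\xi\in\partial\S$ satisfy $\xi^\gamma=\tau$. On the two rays forming $\{\min(s,t)=1\}$, we have
$$\Im\zeta^\gamma\simeq|\zeta|^{\gamma-1},\qquad|\zeta-\xi|\gtrsim1,\qquad|\zeta|\gtrsim1.$$
The map $\zeta\mapsto\zeta^\gamma$ is injective on $\overline\S$ and has no critical point there outside $0$. By homogeneity and compactness, $|\zeta^\gamma-\xi^\gamma|\simeq|\zeta-\xi|(|\zeta|+|\xi|)^{\gamma-1}$. So on these rays
$$K_\tau(\zeta)\simeq\frac{|\zeta|^{\gamma-1}}{(|\zeta|+|\xi|)^{2\gamma-2}\,|\zeta-\xi|^2}\lesssim\frac{(1+|\xi|)^{1-\gamma}}{|\zeta-\xi|^2}.$$
Integration gives the upper bound. For the lower bound, integrate over a unit segment at bounded distance from $\xi$. On it, $|\zeta|\simeq1+|\xi|$.
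\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
(a) After a dilation, $T$ is defined near $\overline\D^2$. By \eqref{harm} and Weyl's lemma, $P_*m$ has a non-negative harmonic density $H$ on $\S$. It is not zero, because $T$ is non-zero and has no mass on the axes. The Herglotz representation gives
$$H=c\,\Im\zeta^\gamma+\int_\R K_\tau\,d\kappa(\tau)$$
with $c\geq0$ and a positive measure $\kappa$. If $c>0$, then $\ell_H\equiv\infty$, which contradicts \eqref{mass}. So $c=0$, and Lemma \ref{kernel} yields
\begin{equation}\label{omega}
\ell_H(\sigma)\simeq\omega_\kappa(\sigma):=\int_\R(\sigma+|\tau|^{1/\gamma})^{1-\gamma}\,d\kappa(\tau).
\end{equation}
By \eqref{mass}, $\omega_\kappa$ is finite at some point, hence on all of $(0,\infty)$. It is admissible: both monotonicity properties hold for the integrand, and it tends to $0$ by dominated convergence. Now \eqref{mass} gives $\|T\|_{e^{-R}\D^2}\simeq e^{-2R}\omega_\kappa(R)$ for $R\geq1$.

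(b) Define $\varphi(v):=v\,\omega(v^{1/(\gamma-1)})$ for $v\geq1$, and $\varphi(v):=\omega(1)v$ for $0\leq v\leq1$. Then $\varphi$ is non-decreasing, and $\varphi(v)/v$ is non-increasing with limit $0$. Hence $\varphi(v)\leq\varphi(v_0)(1+v/v_0)$ for all $v,v_0>0$. So the least concave majorant $\widetilde\varphi$ of $\varphi$ satisfies $\varphi\leq\widetilde\varphi\leq2\varphi$. It equals $\omega(1)v$ on $[0,1]$, and its slope tends to $0$. Therefore
$$\widetilde\varphi(v)=\int\min(v,v')\,d\mu(v'),$$
where $\mu:=-\widetilde\varphi''$ is a finite positive measure on $[1,\infty)$. Let $\kappa$ be the image of $v'\,d\mu(v')$ under $v'\mapsto v'^{\,\gamma/(\gamma-1)}$. Then $\omega_\kappa$ is bounded on $(0,\infty)$, and for $R\geq1$,
$$\omega_\kappa(R)\simeq\int\min(1,v'R^{1-\gamma})\,d\mu(v')=R^{1-\gamma}\,\widetilde\varphi(R^{\gamma-1})\simeq\omega(R).$$

Put $H:=\int K_\tau\,d\kappa(\tau)$ and $m:=(H\circ P)\,m_0$ on $(\D^*)^2$. Here $m_0$ is the Haar measure of $(\C^*)^2$, normalized so that $P_*m_0$ is the area measure. Since $m_0$ is invariant under the flow and $H$ is harmonic, \eqref{harm} holds on $(\D^*)^2$. By \eqref{mass} and \eqref{omega}, the corresponding current $T$ has finite mass in $\D^2$ and satisfies \eqref{profile}. We extend it by zero to the axes, and it remains to check \eqref{harm} there.

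Let $\chi$ be as in the proof of Lemma \ref{blowup}. Near a point of $\{y=0\}\setminus\{0\}$, the measure $m$ is finite, and the derivatives of $\chi(t/R)$ along the leaves are $O(1/R)$. Multiplying a test function by $\chi(t/R)$ and letting $R\to\infty$ gives \eqref{harm} near this point. The other axis is treated in the same way.

At the origin we use $\chi(u/R)$. The functions $Xu$ and $X\oX u$ are bounded, and $u\leq\min(s,t)\leq u+1$. So the error is at most a constant times
$$\frac1R\,m\big(\{R\leq u\leq2R\}\big)\lesssim\frac1R\int_R^{2R+1}\ell_H(\sigma)\,d\sigma\lesssim\omega(R),$$
which tends to $0$. Thus $T$ is $\ddc$-closed on $\D^2$.
\end{proof}

\begin{remark}\rm
For $n\geq3$, a singular point may have no separatrix \cite{GL}. The proof of Theorem \ref{main} only needs one fast leaf. We do not know whether such a leaf always exists. We also leave open the characterization of (V) at degenerate singularities in dimension $n\geq3$.
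\end{remark}

\begin{remark}\rm
Let $\F$ be a foliation without invariant compact curves on a compact K\"ahler surface, and let $T$ be a directed positive $\ddc$-closed current. By the recent preprint \cite{DNN}, the set where the Lelong number of $T$ is at least $c>0$ is analytic. If $T$ had mass on a separatrix, such a set would contain a disc of that separatrix, hence an invariant compact curve. So the Lelong number of $T$ vanishes at every singular point satisfying the condition in Theorem \ref{vanishing}(a).
\end{remark}

\end{document}
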